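\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{xcolor}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\card}{\#}
\newcommand{\wole}{\preccurlyeq}
\newcommand{\Perm}[1]{\operatorname{Perm}(#1)}
\newcommand{\cC}{\mathcal{C}}

\title[The $s$-permutahedron via cuts]{The $s$-permutahedron via cuts:\\ A short proof that pure intervals form a complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

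\begin{abstract}
This paper gives a short proof of the theorem of Ceballos and Pons that the $s$-permutahedron is a combinatorial complex, for every weak composition $s$. We show that the pure intervals of the $s$-weak order are exactly the non-empty solution sets of certain systems of inequalities on tree-inversions. The union of two such systems is again such a system, so two pure intervals that meet do so in a pure interval. We also recover the explicit description of this intersection. The proof is self-contained, and uses neither polyhedral geometry nor lattice theory.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper revisits the main theorem of~\cite{CP2}, the second of two articles in which Ceballos and Pons develop the $s$-weak order and the $s$-permutahedron. The \defn{$s$-weak order}~\cite{CP1} is a lattice on decreasing trees that extends the weak order on permutations. Its \defn{pure intervals} play the role of the faces of the permutahedron, and together they make up the \defn{$s$-permutahedron}. The theorem says that these faces form a combinatorial complex: a non-empty intersection of two of them is again one of them.

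Two kinds of argument are known. The first is the original combinatorial one. It characterizes pure intervals by their variations and essential variations, and then determines the essential variations of an intersection. As these need not be essential in both intervals, the analysis is delicate, and it takes more than twenty lemmas and propositions.

The second kind goes through a geometric realization. When $s$ has no zeros, Gonz\'alez D'Le\'on, Morales, Philippe, Tamayo Jim\'enez and Yip~\cite{GMPTY} identify pure intervals with the interior faces of a Danilov--Karzanov--Koshevoy triangulation~\cite{DKK} of a flow polytope. Fernandez de Soto Guerrero, Ceballos and von Bell~\cite{FCB} recently extended this to all framing lattices, whose pure intervals correspond to covering sets of coherent routes. For arbitrary $s$, Philippe and Pilaud~\cite{PP} model pure intervals by $s$-bushes, and prove that the fibers of an insertion algorithm into $s$-bushes give a polyhedral complex. These works prove much more than the intersection property, but they reach it only after building a geometric complex and matching it with the lattice.

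Our purpose is to give a direct proof, for all $s$, that needs neither essential variations nor geometry. The model is the classical case. There, a face of the permutahedron is obtained by choosing some splittings $L\sqcup R$ of the letters and keeping the permutations in which each $L$ comes before its $R$. Closure under intersection is then obvious. For trees, we replace a splitting by a \defn{cut}, which divides the labels smaller than a node $d$ into those on the left and those on the right of a middle edge of $d$. A cut imposes upper and lower bounds on tree-inversions. We prove that
\begin{center}
\emph{the pure intervals are the non-empty sets of trees defined by\\ a set of cuts with at least one cut at each middle edge.}
\end{center}
To intersect two pure intervals, one takes the union of their sets of cuts.

The paper has five sections. Sections~\ref{sec:background} and~\ref{sec:perm} recall the definitions and state the main result (Theorem~\ref{thm:complex}). Section~\ref{sec:char} proves the characterization above (Theorem~\ref{thm:char}) with two lemmas and two propositions. Section~\ref{sec:intersection} deduces the main result and the explicit form of the intersection (Corollary~\ref{cor:intersection}). The only earlier result we need is the elementary description of tree-inversion sets from~\cite{CP1}, and we include its proof.

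We stress that the indexing objects come from earlier work. When $s$ has no zeros, cuts are the routes of the $s$-oruga graph of~\cite{GMPTY}. The idea of indexing faces by covering sets appears for $\nu$-associahedra in~\cite{CPS} and for framing lattices in~\cite{FCB}. Our contribution is to read a route as a system of inequalities on tree-inversions. This reading makes the triangulation unnecessary, and it remains valid when $s$ has zeros, where a suitable triangulation may not exist. Section~\ref{sec:flows} discusses this further.

\section{The $s$-weak order (background)}\label{sec:background}

All notions in this section are from~\cite{CP1}. We fix a \defn{weak composition} $s=(s(1),\dots,s(n))$, that is, a sequence of non-negative integers. The letters $a,b,c,e$ always denote elements of $[n]=\{1,\dots,n\}$.

\subsection{Decreasing trees and tree-inversions}

An \defn{$s$-decreasing tree}, or simply a tree, is a rooted plane tree whose internal vertices, called \defn{nodes}, are $1,\dots,n$. The node $c$ has subtrees $T^c_0,\dots,T^c_{s(c)}$ from left to right, each of which is a leaf or has a root smaller than $c$. We call $T^c_0$ the \defn{left subtree} and $T^c_{s(c)}$ the \defn{right subtree} of $c$; they coincide when $s(c)=0$. For $0<j<s(c)$, the edge from $c$ to $T^c_j$ is the \defn{middle edge} $(c,j)$.

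Let $p$ and $q$ be distinct vertices, neither an ancestor of the other. We say that $p$ is \defn{left of} $q$, and that $q$ is \defn{right of} $p$, if $p$ lies in an earlier subtree of their nearest common ancestor than $q$ does. For a node $c$ and a vertex $p$ that is a leaf or a node smaller than $c$, put
\[
\card_T(c,p)=
\begin{cases}
0 & \text{if $p$ is left of $c$,}\\
i & \text{if $p$ lies in $T^c_i$,}\\
s(c) & \text{if $p$ is right of $c$.}
\end{cases}
\]
A left-to-right traversal of $T$ meets the vertices left of $c$, then the subtrees of $c$ in order, then the vertices right of $c$. Each of these groups is closed under taking descendants. Hence, if each of $p$ and $q$ is a leaf or a node smaller than $c$, then
\begin{align}
\card_T(c,p)&=\card_T(c,q) &&\text{if $p$ is a descendant of $q$,}\label{eq:desc}\\
\card_T(c,p)&\leq\card_T(c,q) &&\text{if $p$ is left of $q$.}\label{eq:left}
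\end{align}

The numbers $\card_T(c,a)$ for $a<c$ count the \defn{tree-inversions} of $T$. We regard $\card_T$ as a function on these pairs and compare such functions pointwise. The \defn{$s$-weak order} is defined by $T\wole T'$ if $\card_T\leq\card_{T'}$.

\begin{proposition}[{\cite[Proposition~1.6]{CP1}}]\label{prop:inv}
An integer function $I$ on the pairs $c>a$, with $0\leq I(c,a)\leq s(c)$, equals $\card_T$ for some tree $T$ if and only if, for all $a<b<c$,
\begin{align*}
I(b,a)>0 &\implies I(c,a)\geq I(c,b) &&\text{\upshape(transitivity),}\\
I(b,a)<s(b) &\implies I(c,a)\leq I(c,b) &&\text{\upshape(planarity).}
\end{align*}
The tree $T$ is then unique.
\end{proposition}

\begin{proof}
We follow~\cite{CP1}. If $\card_T(b,a)>0$, then $a$ is a descendant of $b$ or is right of $b$, so \eqref{eq:desc} and~\eqref{eq:left} give transitivity. Planarity is symmetric.

Conversely, build $T$ recursively: the largest label $c$ of a set becomes the root, and every other label $a$ of the set goes to the subtree of index $I(c,a)$. This is the only tree such that $\card_T(c,a)=I(c,a)$ whenever $a$ is a descendant of $c$. If $a<b$ and $a$ is left of $b$, their nearest common ancestor $c$ has $I(c,a)<I(c,b)$, so $I(b,a)=0$ by transitivity. If $a$ is right of $b$, planarity gives $I(b,a)=s(b)$ in the same way.
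\end{proof}

\subsection{Tree-ascents and transitive closure}

\begin{definition}\label{def:ascent}
A pair $(a,c)$ with $a<c$ is a \defn{tree-ascent} of $T$ if
\begin{enumerate}[(i)]
\item $c$ is an ancestor of $a$;
\item $a$ is not in the right subtree of $c$;
\item $a$ is in the right subtree of each of its ancestors smaller than $c$;
\item either $s(a)=0$ or the right subtree of $a$ is a leaf.
\end{enumerate}
\end{definition}

In a tree-ascent, $a$ determines $c$: it is the nearest ancestor of $a$ whose right subtree does not contain~$a$.

The \defn{transitive closure} of a function $I\geq0$ takes at $(c,a)$ the largest value $I(b_1,b_2)$ over all chains $c=b_1>\dots>b_k=a$ with every $I(b_i,b_{i+1})>0$, and the value $0$ if there is no such chain. We only use that it is \emph{the smallest transitive function above $I$}. It is transitive because chains can be concatenated. It lies below any transitive $J\geq I$ because $I(c,b_2)\leq J(c,b_2)\leq\dots\leq J(c,b_k)$ along each chain.

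\section{The $s$-permutahedron}\label{sec:perm}

Given a set $A$ of tree-ascents of a tree $T$, add $1$ to $\card_T(c,a)$ for each $(a,c)\in A$ and take the transitive closure. The result is the function $\card_{T+A}$ of a tree denoted by $T+A$. (We do not need to assume that this function comes from a tree, as Section~\ref{sec:char} proves it along the way.)

\begin{definition}[\cite{CP2}]
The intervals $[T,T+A]$ of the $s$-weak order are called \defn{pure intervals}. They are the \defn{faces} of the \defn{$s$-permutahedron} $\Perm{s}$, and are ordered by inclusion.
\end{definition}

The following is the theorem that we reprove.

\begin{theorem}[Ceballos--Pons~\cite{CP2}]\label{thm:complex}
Let $s$ be any weak composition. Then $\Perm{s}$ is a combinatorial complex, that is:
\begin{enumerate}
\item every pure interval contained in a face of $\Perm{s}$ is a face of $\Perm{s}$;
\item the intersection of two pure intervals is either empty or a pure interval.
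\end{enumerate}
\end{theorem}

As in~\cite{CP2}, the first statement holds by definition, and the content lies in the second. We prove it in Section~\ref{sec:intersection}.

\section{Characterization of pure intervals}\label{sec:char}

\subsection{Cuts}

It is convenient to set $s(n+1)=2$ and to think of the root of every tree as hanging from an extra middle edge $(n+1,1)$.

\begin{definition}[Cuts]\label{def:cut}
A \defn{cut} is a tuple $\kappa=(d,j,L,R)$ with $1\leq d\leq n+1$, $0<j<s(d)$ and $L\sqcup R=[d-1]$. The middle edge $(d,j)$ is its \defn{top}. For $c\leq d$, we put
\[
\kappa(c)=
\begin{cases}
s(c) & \text{if } c\in L,\\
j & \text{if } c=d,\\
0 & \text{if } c\in R.
\end{cases}
\]
A tree $T$ \defn{respects} $\kappa$ if, for all $a<c\leq d$,
\begin{equation}\label{eq:respect}
\card_T(c,a)\leq\kappa(c)\quad\text{when } a\in L,
\qquad\qquad
\card_T(c,a)\geq\kappa(c)\quad\text{when } a\in R.
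\end{equation}
For a set $\cC$ of cuts, $F(\cC)$ is the set of trees that respect all cuts of $\cC$. We call $\cC$ \defn{covering} if every middle edge $(d,j)$ with $d\leq n$ is the top of at least one cut of $\cC$.
\end{definition}

Whenever a cut is under discussion, $d,j,L,R$ denote its entries. One may picture it as a line that runs down the tree from the edge $(d,j)$, with $L$ on its left and $R$ on its right.

\begin{example}
If $s=(1,\dots,1)$, trees are permutations and every set of cuts is covering. A permutation respects a cut when all letters of $L$ precede all letters of $R$.
\end{example}

\begin{example}
Let $s=(0,2,2)$ and write $(x,y,z)=(\card_T(3,2),\card_T(3,1),\card_T(2,1))$. The cut $(3,1,\varnothing,\{1,2\})$ requires $x,y\geq1$. Adding the cut $(2,1,\{1\},\varnothing)$, which requires $z\leq1$, gives a covering set that defines the pentagon
\[
\{(1,1,0),\ (2,1,0),\ (2,2,0),\ (1,1,1),\ (2,2,1)\}.
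\]
Adding instead $(2,1,\varnothing,\{1\})$, which requires $z\geq1$, gives another pentagon. The three cuts together define their common edge $\{(1,1,1),(2,2,1)\}$.
\end{example}

\subsection{The characterization by covering sets}

\begin{theorem}[Characterization by cuts]\label{thm:char}
A non-empty set of trees is a pure interval if and only if it equals $F(\cC)$ for some covering set of cuts $\cC$.
\end{theorem}

We prove the two implications in Sections~\ref{sec:part1} and~\ref{sec:part2}. Both rest on the fact that the best bounds imposed by a set of cuts are themselves given by trees.

\begin{lemma}[Extreme trees]\label{lem:extreme}
Let $\cC$ be a set of cuts with $F(\cC)\neq\varnothing$. Then $F(\cC)$ is an interval $[X,Y]$, where
\begin{align}
\card_X(c,a)&=\max\bigl(\{0\}\cup\{\kappa(c):\kappa\in\cC,\ c\leq d,\ a\in R\}\bigr),\label{eq:X}\\
\card_Y(c,a)&=\min\bigl(\{s(c)\}\cup\{\kappa(c):\kappa\in\cC,\ c\leq d,\ a\in L\}\bigr).\label{eq:Y}
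\end{align}
Moreover, for all $a<b<c$ and all $T\in F(\cC)$,
\begin{equation}\label{eq:strong}
\card_T(b,a)<s(b)\implies\card_Y(c,a)\leq\card_Y(c,b).
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ and $M$ be the right-hand sides of~\eqref{eq:X} and~\eqref{eq:Y}. By definition, $F(\cC)$ consists of the trees $T$ with $m\leq\card_T\leq M$. We check that $M$ satisfies Proposition~\ref{prop:inv}. Fix $T\in F(\cC)$ and $a<b<c$, and consider the cuts of $\cC$ with $c\leq d$.

Suppose that $M(b,a)>0$. Every such cut with $a\in L$ has $\kappa(b)\geq M(b,a)>0$, and so has $b\in L$. Hence $M(c,a)\geq M(c,b)$, which is transitivity.

Suppose that $\card_T(b,a)<s(b)$. Every such cut with $b\in L$ has $\card_T(b,a)<\kappa(b)$, and so has $a\in L$ by~\eqref{eq:respect}. Hence $M(c,a)\leq M(c,b)$. This gives planarity, since $\card_T\leq M$. Thus $M=\card_Y$ for a tree $Y$, and~\eqref{eq:strong} holds.

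The claim for $m$ follows by reflection. Reflecting replaces $\card_T(c,a)$ by $s(c)-\card_T(c,a)$, the cut $(d,j,L,R)$ by $(d,s(d)-j,R,L)$, and $\kappa(c)$ by $s(c)-\kappa(c)$.
\end{proof}

\subsection{Proof Part 1: Covering sets define pure intervals}\label{sec:part1}

Following~\cite{CP2}, we say that $(c,a)$ \defn{varies} in an interval $[X,Y]$ if $\card_X(c,a)<\card_Y(c,a)$.

\begin{proposition}\label{prop:part1}
Let $\cC$ be a covering set with $F(\cC)=[X,Y]\neq\varnothing$. Let $A$ be the set of tree-ascents $(a,c)$ of $X$ such that $(c,a)$ varies. Then $Y=X+A$.
\end{proposition}

We first recognize these tree-ascents from the bounds alone.

\begin{lemma}\label{lem:ascent}
Suppose that $(c,a)$ varies in $F(\cC)=[X,Y]\neq\varnothing$. Then $c$ is an ancestor of $a$ in $X$. Moreover, $(a,c)$ is a tree-ascent of $X$ if and only if
\begin{equation}\label{eq:crit}
\card_X(b,a)=s(b)\quad\text{or}\quad\card_Y(b,a)=0\qquad\text{for every $b$ with $a<b<c$.}
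\end{equation}
\end{lemma}

\begin{proof}
All positions refer to the tree $X$. Since $\card_X(c,a)<s(c)$, the node $a$ is neither right of $c$ nor in its right subtree. Suppose that $a$ is left of $c$. Their nearest common ancestor $e$ has $\card_X(e,a)<\card_X(e,c)$. By~\eqref{eq:X}, some cut of $\cC$ has $e\leq d$, $c\in R$ and $\kappa(e)=\card_X(e,c)$. As $\card_X(e,a)<\kappa(e)$, this cut has $a\in L$. Then $\card_Y(c,a)\leq\kappa(c)=0$, so $(c,a)$ does not vary, a contradiction. This proves conditions (i) and~(ii) of Definition~\ref{def:ascent}.

Now assume~\eqref{eq:crit}. We claim that
\begin{center}
\emph{if a node $p<c$ is an ancestor or a descendant of $a$, then no cut of $\cC$ has $a\in L$ and $p\in R$.}
\end{center}
Indeed, for such a cut, $e=\min(c,d)$ is larger than $a$ and $p$. By~\eqref{eq:respect} and~\eqref{eq:desc},
\[
\card_X(e,a)\leq\card_Y(e,a)\leq\kappa(e)\leq\card_X(e,p)=\card_X(e,a),
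\]
so all these numbers are equal. If $e=c$, then $(c,a)$ does not vary. If $e=d<c$, their common value is~$j$, with $0<j<s(d)$, and~\eqref{eq:crit} fails for $b=d$. This proves the claim.

If (iii) fails, some ancestor $b<c$ of $a$ has $\card_X(b,a)<s(b)$, so $\card_Y(b,a)=0<s(b)$ by~\eqref{eq:crit}. By~\eqref{eq:Y}, some cut of $\cC$ has $a\in L$ and $\kappa(b)=0<s(b)$. This forces $b\in R$, against the claim.

If (iv) fails, some node $p$ below $a$ has $\card_X(a,p)=s(a)>0$. By~\eqref{eq:X}, some cut of $\cC$ has $p\in R$ and $\kappa(a)=s(a)>0$. This forces $a\in L$, against the claim. So $(a,c)$ is a tree-ascent.

Conversely, let $(a,c)$ be a tree-ascent, and let $a<b<c$ with $\card_X(b,a)<s(b)$. By~(iii), $b$ is not an ancestor of $a$. Hence $\card_X(b,a)=0$, and $(b,a)$ does not vary by the first assertion. So $\card_Y(b,a)=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:part1}]
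The covering condition gives
\begin{equation}\label{eq:plusone}
\card_Y\leq\card_X+1.
\end{equation}
Indeed, let $v=\card_X(c,a)$. There is nothing to prove if $v+1\geq s(c)$. Otherwise $\cC$ contains a cut with top $(c,v+1)$. It has $a\in L$ because $X$ respects it, and so $\card_Y(c,a)\leq v+1$.

Let $Z$ be the function $\card_{X+A}$. Since $\card_Y$ is transitive, the choice of $A$ gives $\card_X\leq Z\leq\card_Y$. We prove $Z(c,a)\geq\card_Y(c,a)$ by induction on $c-a$, and we may assume that $(c,a)$ varies.

If~\eqref{eq:crit} holds, then $(a,c)\in A$ by Lemma~\ref{lem:ascent}, and $Z(c,a)\geq\card_X(c,a)+1\geq\card_Y(c,a)$.

Otherwise, some $b$ with $a<b<c$ has $\card_X(b,a)<s(b)$ and $\card_Y(b,a)>0$. By induction, $Z$ agrees with $\card_Y$ at $(b,a)$ and at $(c,b)$. The transitivity of $Z$ and~\eqref{eq:strong} now give
\[
Z(c,a)\geq Z(c,b)=\card_Y(c,b)\geq\card_Y(c,a).\qedhere
\]
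\end{proof}

\subsection{Proof Part 2: Pure intervals come from covering sets}\label{sec:part2}

\begin{proposition}\label{prop:part2}
For every tree $T$ and every set $A$ of tree-ascents of $T$, there is a covering set $\cC$ with $F(\cC)=[T,T+A]$.
\end{proposition}

The cuts are read off the leaves of $T$. For a leaf $\ell$, let $(d,j)$ be the last middle edge on the path down to $\ell$, possibly $(n+1,1)$. Let $L$ consist of the nodes $b<d$ such that
\begin{itemize}
\item $b$ is left of $\ell$, or
\item $s(b)>0$ and $\ell$ is in the right subtree of $b$,
\end{itemize}
and let $R=[d-1]\setminus L$. This defines a cut $\kappa_\ell$.

For a tree-ascent $\alpha=(a,c)$, let $\ell$ be the leftmost leaf of the right subtree of $a$. By~(iii), only the first edge of the path from $c$ to $\ell$ can be a middle edge, so $\kappa_\ell$ has $d\geq c$. We obtain a cut $\kappa_\alpha$ from $\kappa_\ell$ by moving $a$ to $L$. This changes nothing unless $s(a)=0$.

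\begin{proof}[Proof of Proposition~\ref{prop:part2}]
Call a leaf \defn{final} if it is the last child of a node $b$ with $s(b)>0$. We take
\[
\cC=\{\kappa_\ell:\ \ell\text{ is a non-final leaf of }T\}\ \cup\ \{\kappa_\alpha:\ \alpha\text{ is a tree-ascent of $T$ not in }A\}.
\]
This set is covering: for a middle edge $(d,j)$ with $d\leq n$, the leftmost leaf of $T^d_j$ is not final, and its cut has top $(d,j)$.

\smallskip\noindent\emph{The tree $T$ respects $\cC$.}
Let $\kappa\in\cC$ be built from the leaf $\ell$. By the choice of $d$, every ancestor $b<d$ of $\ell$ has $\ell$ in its left or right subtree. So each node of $L$ is left of $\ell$ or has $\ell$ in its right subtree, and each node of $R$ is right of $\ell$ or has $\ell$ in its left subtree. Therefore
\begin{equation}\label{eq:leaf}
\kappa(c)=\card_T(c,\ell)\qquad\text{for all } c\leq d,
\end{equation}
and~\eqref{eq:respect} follows from~\eqref{eq:desc} and~\eqref{eq:left}, applied to $a$ and $\ell$. By Lemma~\ref{lem:extreme}, $F(\cC)$ is an interval $[X,Y]$ containing~$T$.

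\smallskip\noindent\emph{The minimum $X$ is $T$.}
Given $a<c$, let $b$ be the largest node smaller than $c$ among $a$ and its ancestors, and let $\ell$ be the leftmost leaf below $b$. This leaf is not final, so $\kappa_\ell\in\cC$. The path from $b$ to $\ell$ has no middle edge, and all nodes above $b$ are at least $c$, so $d\geq c$. The node $a$ is right of $\ell$ or has $\ell$ in its left subtree, so $a\in R$. By~\eqref{eq:X}, \eqref{eq:leaf} and~\eqref{eq:desc},
\[
\card_X(c,a)\geq\kappa_\ell(c)=\card_T(c,\ell)=\card_T(c,b)=\card_T(c,a).
\]
Since $X\wole T$, we get $X=T$.

\smallskip\noindent\emph{The tree-ascents that vary are those of $A$.}
Let $\alpha=(a,c)$ be a tree-ascent of $T$. Say that a cut \defn{blocks} $\alpha$ if $c\leq d$, $a\in L$ and $\kappa(c)=\card_T(c,a)$. Since $\card_T(c,a)<s(c)$, formula~\eqref{eq:Y} shows that $(c,a)$ varies exactly when no cut of $\cC$ blocks $\alpha$. If $\alpha\notin A$, then $\kappa_\alpha\in\cC$ blocks it, by~\eqref{eq:leaf} and~\eqref{eq:desc}.

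Conversely, suppose that a cut $\kappa\in\cC$, built from the leaf $\ell$, blocks $\alpha$. If $a$ were left of $\ell$, their nearest common ancestor would be at least $c$ by~(iii). Then $\ell$ would lie in a later subtree of $c$ than $a$, or be right of $c$, and both cases give $\kappa(c)=\card_T(c,\ell)>\card_T(c,a)$. As $a\in L$, it follows that $\ell$ is in the right subtree of~$a$. There are two cases.
\begin{itemize}
\item If $s(a)=0$, then $a$ is in $L$ only because it was moved there. So $\kappa$ was built from a tree-ascent outside $A$ with first entry $a$.
\item If $s(a)>0$, then $\ell$ is the last child of $a$ by~(iv), so it is final. Hence $\kappa$ was built from a tree-ascent $(a',c')\notin A$, and $\ell$ is the leftmost leaf of the right subtree of $a'$. A final leaf is not a first child, so this subtree is $\ell$ itself, and $a'=a$.
\end{itemize}
A tree-ascent is determined by its first entry, so $\alpha\notin A$ in both cases.

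Proposition~\ref{prop:part1} now gives $Y=T+A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Combine Lemma~\ref{lem:extreme} with Propositions~\ref{prop:part1} and~\ref{prop:part2}.
\end{proof}

\section{Intersection of pure intervals}\label{sec:intersection}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
By Theorem~\ref{thm:char}, two pure intervals can be written as $F(\cC)$ and $F(\cC')$ with $\cC$ and $\cC'$ covering. Their intersection is $F(\cC\cup\cC')$, and $\cC\cup\cC'$ is covering. By Theorem~\ref{thm:char} again, the intersection is empty or is a pure interval.
\end{proof}

The same argument identifies the intersection.

\begin{corollary}\label{cor:intersection}
If the pure intervals $[T,T+A]$ and $[T',T'+A']$ meet, their intersection is $[X,Y]$, where
\[
\card_X=\max(\card_T,\card_{T'})\qquad\text{and}\qquad\card_Y=\min(\card_{T+A},\card_{T'+A'}).
\]
In particular, $X=T\vee T'$. A pair $(c,a)$ varies in $[X,Y]$ if and only if it varies in both intervals and $\card_T(c,a)=\card_{T'}(c,a)$. Finally, $Y=X+A''$, where $A''$ is the set of pairs $(a,c)$ such that $(c,a)$ varies in $[X,Y]$ and~\eqref{eq:crit} holds.
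\end{corollary}

\begin{proof}
The two formulas are~\eqref{eq:X} and~\eqref{eq:Y} for $\cC\cup\cC'$. The description of the pairs that vary follows from them and from~\eqref{eq:plusone} for $\cC$ and for $\cC'$. The last statement is Proposition~\ref{prop:part1} together with Lemma~\ref{lem:ascent}.
\end{proof}

\begin{remark}
In~\cite{CP2}, the set $A''$ is described by \emph{minimal compatible variations}, and the two descriptions agree. Since $\card_X=\max(\card_T,\card_{T'})$, a pair $(c,a)$ that varies in $[X,Y]$ is compatible in the sense of~\cite{CP2} exactly when $\card_X(b,a)\in\{0,s(b)\}$ for all $a<b<c$. It is then minimal exactly when none of these pairs $(b,a)$ varies. Together, these two conditions are~\eqref{eq:crit}.
\end{remark}

\section{Relation with flow polytopes}\label{sec:flows}

Nothing in this section is needed for the proofs above. Suppose first that $s$ has no zeros. A route in the $s$-oruga graph of~\cite{GMPTY} consists of a first edge, indexed by a pair $(d,j)$, followed by a binary choice for each label smaller than $d$. This is the same data as a cut, and the cuts $\kappa_\ell$ of a tree correspond to the routes that~\cite{GMPTY} attaches to it. In this case, Theorem~\ref{thm:char} is a form of the correspondence between pure intervals and covering sets of coherent routes in~\cite[Theorem~3.1]{FCB}. That result holds for all framing lattices, and its proof uses the triangulation of~\cite{DKK} and the crosscut-simplicial property of semidistributive lattices. For the $s$-weak order, formulas~\eqref{eq:X} and~\eqref{eq:Y} replace these tools.

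When $s$ has zeros, $\Perm{s}$ need not be dual to a triangulation at all. For $s=(0,0,1,1)$, the whole $s$-weak order is a pure interval $[T,T+A]$ with $|A|=3$, and it has $18$ vertices and $28$ edges (see the table of $f$-polynomials in~\cite{CP2}). The cell dual to an interior simplex of codimension three has a $3$-regular graph, which on $18$ vertices would have $27$ edges. The proof by cuts does not depend on any such regularity. Its only adjustment for zeros is to move the node $a$ to $L$ in the definition of $\kappa_\alpha$.

\end{document}
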